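\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\newtheorem{Question}[Teo]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
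\newcommand{\fP}{\mathfrak P}
\newcommand{\lt}{\widetilde\lambda}
\newcommand{\ol}{\overline}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An \'etale formula for Lyubeznik numbers]{An \'etale formula for the Lyubeznik numbers in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all Lyubeznik numbers in mixed characteristic in terms of $p$-adic \'etale cohomology, answering a question of N\'u\~nez-Betancourt and Witt. At a point of a scheme of finite type over the Witt vectors, the formula involves only the specialization maps of finitely many affine open sets. Every local ring of residue characteristic $p$ has, up to a shift, the Lyubeznik table of such a point. The proof uses $p$-adic Hodge theory, and it also extends $F$-module theory to an arbitrary ideal $I$ of an unramified regular local ring $S$: the kernel and cokernel of $p$ on $H^q_I(S)$ are $F$-finite $F$-modules. Moreover, $H^q_I(S)$ is a $\QQ$-vector space whenever $\Ext^q_S(S/I,S)=0$.
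\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $R$ be a Noetherian local ring whose residue field $k$ has characteristic $p>0$. Write $\widehat R=S/I$, with $S$ an unramified regular local ring of mixed characteristic. N\'u\~nez-Betancourt and Witt \cite{NW} showed that the Bass numbers
\[
\lt_{i,j}(R)=\dim_k\Ext^i_S\bigl(k,H^{\dim S-j}_I(S)\bigr)
\]
are invariants of $R$. They are modeled on the numbers $\lambda_{i,j}(R)$ that Lyubeznik attached to local rings containing a field \cite{Ly93}. If $R$ has characteristic $p$, then both families are defined, and \cite{NW} gives an example in which they differ. That paper closes by asking what the difference measures, and whether the $\lt_{i,j}$ have a geometric interpretation \cite[Questions 7.3 and 7.4]{NW}; see also \cite[Question 9.4]{NWZ}.

In equal characteristic, Lyubeznik numbers are topological. For isolated singularities they were computed by Garc\'ia L\'opez and Sabbah over $\mathbb C$ \cite{GS}, and by Blickle and Bondu in characteristic $p$ \cite{BB}. In general, a Riemann--Hilbert correspondence, due in characteristic $p$ to Emerton and Kisin \cite{EK}, expresses them through stalks of perverse sheaves \cite{BBLSZ2}.

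In mixed characteristic, the descriptions in the literature concern particular entries, above all the highest one \cite{HNPW2,St}, or apply only to almost all primes \cite{HNPW1}. Neither equal-characteristic method carries over directly. Inverting $p$ annihilates the Ext modules above, and if $p\notin\sqrt I$, then a lift of Frobenius to $S$ need not preserve $V(I)$.

\subsection{Aim and Main Results}

Our aim is a formula for all of the $\lt_{i,j}$, at every prime and with no hypothesis on the singularities.

Let $k$ be algebraically closed, let $W=W(k)$, and let $K=W[1/p]$. A separated $W$-scheme $U$ of finite type has a specialization map on \'etale cohomology with compact supports,
\[
\spe\colon R\Gamma_c(U_k,\ZZ_p)\longrightarrow R\Gamma_c(U_{\ol K},\QQ_p).
\]
Let $\HH^j(U)$ denote the cohomology of its homotopy fiber, so that there is an exact sequence
\[
H^{j-1}_c(U_{\ol K},\QQ_p)\to \HH^j(U)\to H^j_c(U_k,\ZZ_p)\xrightarrow{\ \spe\ }H^j_c(U_{\ol K},\QQ_p).
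\]
These groups are covariant for open immersions.

Now let $X$ be an affine $W$-scheme of finite type, and let $x$ be a closed point of $X_k$. Choose functions $f_1,\dots,f_r$ on $X$ whose only common zero on $X_k$ is $x$. For $\tau\subseteq\{1,\dots,r\}$, let $X_\tau\subseteq X$ be the locus where $f_\tau=\prod_{s\in\tau}f_s$ is invertible. The inclusions, with the usual alternating signs, define a complex
\[
\KK^j_\bullet\colon\quad \cdots\to\bigoplus_{|\tau|=2}\HH^j(X_\tau)\to\bigoplus_{|\tau|=1}\HH^j(X_\tau)\to\HH^j(X)\to0,
\]
with $\HH^j(X)$ in homological degree zero.

\begin{Main}[Theorem \ref{formula}]\label{A}
For all $i$ and $j$,
\[
\lt_{i,j}(\cO_{X,x})=\dim_{\FF_p}H_i\bigl(\KK^j_\bullet\Lotimes_{\ZZ_p}\FF_p\bigr).
\]
\end{Main}

Equivalently, $\lt_{i,j}$ is the dimension of the cokernel of $p$ on $H_i(\KK^j_\bullet)$ plus the dimension of the kernel of $p$ on $H_{i-1}(\KK^j_\bullet)$. The right side involves only the \'etale topology of $X$ over $W$. For instance, it is unchanged by finite universal homeomorphisms.

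If $X$ is a $k$-scheme, then $\HH^j(X_\tau)=H^j_c(X_\tau,\ZZ_p)$, while $\lambda_{i,j}$ is computed by the same complex formed from the groups $H^j_c(X_\tau,\FF_p)$. The two families therefore differ in whether one reduces modulo $p$ after or before taking cohomology. In particular, they agree if the groups $H^j_c(X_\tau,\ZZ_p)$ are all torsion-free.

A general local ring is handled by passing to an algebraic model, which is not canonical.

\begin{Main}[Theorem \ref{model}]\label{B}
Let $R$ be any Noetherian local ring of residue characteristic $p$. There are $X$ and $x$ as above, and an integer $e\ge0$, such that $\lt_{i,j}(R)=\lt_{i+e,j+e}(\cO_{X,x})$ for all $i$ and $j$.
\end{Main}

Our method also produces a Frobenius structure where none is evident.

\begin{Main}[Theorem \ref{frob}]\label{C}
Let $S$ be an unramified regular local ring of mixed characteristic $p$, and let $I$ be any ideal. The image of $H^q_I(S)\to H^q_I(S/pS)$ is an $F$-submodule. Hence the kernel and cokernel of $p$ on $H^q_I(S)$ are $F$-finite $F$-modules over $S/pS$.
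\end{Main}

That this image is a $D$-submodule is elementary, and was exploited in \cite{BBLSZ1}. Theorem \ref{C} says that if a class lifts to characteristic zero, then so does its image under Frobenius.

\begin{Main}[Theorem \ref{vanishing}]\label{D}
Let $S$ and $I$ be as in Theorem \ref{C}. If $\Ext^q_S(S/I,S)=0$, then $H^q_I(S)$ is a $\QQ$-vector space. Consequently, if $H^j_\fm(R)=0$, then $\lt_{i,j}(R)=0$ for all $i$.
\end{Main}

Ma recently proved that $H^q_I(S)$ is a $\QQ$-vector space for $q>\dim S-\operatorname{depth}S/I$, that is, when $\Ext^{q'}_S(S/I,S)=0$ for all $q'\geq q$ \cite{Ma}. Theorem \ref{D} needs vanishing in only one degree, as does the theorem of Peskine and Szpiro in characteristic $p$ \cite{PS}. The absence of $p$-torsion follows from Ma's argument; the new part is divisibility by $p$.

We study local cohomology through formal neighborhoods, following Ogus \cite{Og} and Hartshorne and Speiser \cite{HS}. The input from $p$-adic Hodge theory is Beilinson's comparison theorem \cite{Be}. The consequence that we draw from it, Proposition \ref{key}, is close in spirit to work of Berthelot, Esnault, and R\"ulling \cite{BER} and of Wu \cite{Wu} on the cohomology of special fibers.

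\subsection{Outline}

Section \ref{Prelim} fixes notation. In Section \ref{Hodge} we show that coherent cohomology detects the kernel of specialization. Section \ref{Solutions} introduces an exact functor that turns local cohomology modules into \'etale cohomology groups. Theorem \ref{A} is proved in Section \ref{Formula}, Theorems \ref{C} and \ref{D} in Section \ref{Frobenius}, and Theorem \ref{B} in Section \ref{General}. Section \ref{Examples} contains two examples.

\section{Preliminaries}\label{Prelim}

Throughout, $k$, $W$, and $K$ are as above, $\sigma$ is the Frobenius of $W$, and $A=W[x_1,\dots,x_n]$. We write $\ol M=M/pM$, $M[p]=\ker(p\colon M\to M)$, and $M^\vee=\Hom_W(M,K/W)$.

\subsection{$D$-modules and $F$-modules}

The ring $D=D(A,W)$ is generated over $A$ by the divided power operators $\partial^{[\alpha]}=\partial^\alpha/\alpha!$. \v Cech complexes of $D$-modules are complexes of $D$-modules. A $D$-module that is killed by $p$ and supported at a closed point $y$ is a direct sum of copies of the injective $\ol A$-module $E_y=H^n_y(\ol A)$ \cite{Ly00}.

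Let $B$ be a regular ring of characteristic $p$, and let $F^*$ be the exact functor of base change along Frobenius. The Frobenius action $F$ on $H=H^q_J(B)$ induces an isomorphism $F^*H\cong H$. An \emph{$F$-submodule} is a submodule $Q$ with $B\cdot F(Q)=Q$. An $F$-module is \emph{$F$-finite} if it is the colimit of a system $M\to F^*M\to F^{2*}M\to\cdots$ obtained by iterating one map, with $M$ finitely generated. The maps can be taken injective. For $H$, one may take $M$ to be $\Ext^q_B(B/J,B)$, or the Koszul cohomology on generators of $J$. Submodules and quotients of an $F$-finite $F$-module, in the category of $F$-modules, are $F$-finite. See \cite[Sections 1 and 2]{Ly97}.

For an ideal $I$ of a Noetherian flat $\ZZ_{(p)}$-algebra $S$, put
\begin{align*}
Q^q_I(S)&=\im\bigl(H^q_I(S)\to H^q_I(\ol S)\bigr),\\
P^q_I(S)&=\im\bigl(H^q_I(S)[1/p]\to H^q_I(S[1/p]/S)\bigr).
\end{align*}
Both constructions commute with flat base change and with filtered colimits. We have
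\begin{equation}\label{kercoker}
H^q_I(S)/pH^q_I(S)\cong Q^q_I(S),\qquad H^{q+1}_I(S)[p]\cong H^q_I(\ol S)/Q^q_I(S).
\end{equation}
Also, $P^q_I(S)=0$ if and only if $H^q_I(S)$ modulo its $p$-power torsion is a $\QQ$-vector space.

\subsection{Specialization}

Let $u\colon U\to Y$ be an open immersion into a proper $W$-scheme. Proper base change and restriction give
\[
R\Gamma_c(U_k,\ZZ/p^m)\xleftarrow{\ \sim\ }R\Gamma(Y,u_!\ZZ/p^m)\longrightarrow R\Gamma_c(U_{\ol K},\ZZ/p^m).
\]
Taking the limit over $m$, and inverting $p$ in the target, defines $\spe$. Let $\mathcal C(U)$ be its homotopy fiber, so that $\HH^j(U)=H^j(\mathcal C(U))$ and
\[
\mathcal C(U)\Lotimes\FF_p\simeq R\Gamma_c(U_k,\FF_p).
\]
The $\ZZ_p$-modules $H^j_c(U_k,\ZZ_p)$ are finitely generated. Let $L^j(U)\subseteq H^j_c(U_k,\ZZ_p)$ be the kernel of $\spe$, and let $\Lambda^j(U)$ be its image in $H^j_c(U_k,\FF_p)$. Thus $\Lambda^j(U)$ is also the image of $\HH^j(U)$. Tensor products of \'etale cohomology groups with $W$ or $k$ are taken over $\ZZ_p$.

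\subsection{Marked complexes}

A \emph{marking} of a complex $G$ is a choice of subobjects $Q^j\subseteq H^j(G)$. Let $Z^j\subseteq G^j$ consist of the cocycles whose class lies in $Q^j$, and put
\[
G\langle j\rangle=\bigl[G^{j-1}/Z^{j-1}\longrightarrow Z^j\bigr],
\]
in homological degrees $1$ and $0$.

\begin{Lemma}\label{marked}
\begin{enumerate}
\item[(a)] A quasi-isomorphism that matches markings induces a quasi-isomorphism on each $G\langle j\rangle$.
\item[(b)] Let $C$ be a complex of $p$-torsion-free modules, and mark $G=C/pC$ by the images of the $H^j(C)$. Then $G\langle j\rangle$ represents $H^j(C)\Lotimes_\ZZ\FF_p$.
\end{enumerate}
Both statements hold equally for diagrams of complexes.
\end{Lemma}

\begin{proof}
The homology of $G\langle j\rangle$ consists of $H^{j-1}(G)/Q^{j-1}$ and $Q^j$, which gives (a). In (b), the cocycles $Z^j(C)$ are $p$-saturated in $C^j$, and $Z^j=Z^j(C)/p$. Hence $G\langle j\rangle$ is the reduction modulo $p$ of the $p$-torsion-free resolution $C^{j-1}/Z^{j-1}(C)\to Z^j(C)$ of $H^j(C)$.
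\end{proof}

\section{Classes that vanish on the generic fiber}\label{Hodge}

Let $Y$ be a proper $W$-scheme, not necessarily flat or reduced. Let $Y'$ be a closed subscheme with ideal $\cN$, and let $u\colon U\to Y$ be its complement. The unit of $\cO_Y$ gives a map of \'etale sheaves $u_!\ZZ\to\cN$. Apply $R\Gamma(Y,-)$, and then derived $p$-completion. The target has finitely generated cohomology, so it is already complete. We obtain a $W$-linear map
\[
\epsilon\colon H^j_c(U_k,\ZZ_p)\otimes W\longrightarrow H^j(Y,\cN).
\]

\begin{Prop}\label{key}
For $v\in H^j_c(U_k,\ZZ_p)\otimes W$, the class $\epsilon(v)$ is torsion if and only if $v\in L^j(U)\otimes W$.
\end{Prop}

We recall what is needed from \cite[Sections 2 and 3]{Be}. An \emph{ss-pair} $(V,\ol V)$ is a smooth $\ol K$-variety with a semistable compactification over $\cO_{\ol K}$. These pairs form a base for the h-topology. Let $\mathcal A_r$ be the h-sheafification of
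\[
(V,\ol V)\longmapsto R\Gamma\bigl(\ol V,L\Omega^\bullet_{(V,\ol V)/W}/F^r\bigr),
\]
the logarithmic derived de Rham complex modulo the $r$-th step of its Hodge filtration. Put $\mathsf R^\natural_r(Y)=R\Gamma((Y_{\ol K})_{\mathrm h},\mathcal A_r)$, and denote derived $p$-completion by $(-)^\wedge$. Beilinson proves the following.
\begin{enumerate}
\item[(B1)] $R\varprojlim_r\mathsf R^\natural_r(Y)[1/p]$ is the de Rham cohomology $R\Gamma_\dR(Y_{\ol K})$, defined by descent from smooth varieties.
\item[(B2)] The unit maps $\ZZ/p^m\to\mathcal A_r\Lotimes\ZZ/p^m$ induce an isomorphism
\[
\beta_r\colon R\Gamma(Y_{\ol K},\QQ_p)\otimes B_\dR^+/F^r\xrightarrow{\ \sim\ }\mathsf R^\natural_r(Y)^\wedge[1/p].
\]
\item[(B3)] The $\ol K$-linear map $\rho\colon R\Gamma_\dR(Y_{\ol K})\to R\Gamma(Y_{\ol K},\QQ_p)\otimes B^+_\dR$, obtained from the completion maps and the $\beta_r^{-1}$, becomes an isomorphism after extending scalars to $B_\dR$.
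\end{enumerate}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mathsf R_r(Y)=R\Gamma(Y,L\Omega^\bullet_{Y/W}/F^r)$, computed on the \'etale site. It has a finite filtration with graded pieces $R\Gamma(Y,\wedge^sL_{Y/W})[-s]$. Its cohomology modules are therefore finitely generated over $W$, and it is derived $p$-complete. So the unit gives compatible maps
\[
\epsilon_r\colon R\Gamma(Y,\ZZ_p)\to\mathsf R_r(Y),
\]
where $\mathsf R_1(Y)=R\Gamma(Y,\cO_Y)$.

Consider ss-pairs $(V,\ol V)$ with a map $V\to Y_{\ol K}$ that extends to $\ol V\to Y$. The extension is unique. Since $Y$ is proper, de Jong's theorem, applied to closures of graphs, shows that every ss-pair over $Y_{\ol K}$ is covered by such pairs. Pulling back to them defines natural maps $\mathsf R_r(Y)\to\mathsf R_r^\natural(Y)$. In the limit we get
\begin{equation}\label{dRmap}
R\varprojlim\nolimits_r\mathsf R_r(Y)[1/p]\longrightarrow R\Gamma_\dR(Y_{\ol K}).
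\end{equation}
By \cite[Corollary 4.27]{Bh2}, the source is naturally Hartshorne's algebraic de Rham cohomology of $Y_K$. That theory commutes with field extensions and satisfies descent for proper hypercovers, since it computes singular cohomology over $\mathbb C$. Thus \eqref{dRmap} becomes an isomorphism after extending scalars to $\ol K$.

We claim that the composite
\begin{equation}\label{composite}
R\Gamma(Y,\ZZ_p)\xrightarrow{\epsilon_r}\mathsf R_r(Y)\to\mathsf R^\natural_r(Y)^\wedge[1/p]
\end{equation}
is $\beta_r\circ\spe$. Let $\mathcal E$ be the h-sheafification of $(V,\ol V)\mapsto R\Gamma(\ol V_{\text{\'et}},\ZZ/p^m)$. The unit factors as
\[
\ZZ/p^m\to\mathcal E\to\mathcal A_r\Lotimes\ZZ/p^m.
\]
The first arrow is an isomorphism. Indeed, classes of positive degree on $\ol V$ are killed by a finite surjective cover \cite[Theorem 1.1]{Bh1}, which is in turn dominated by an ss-pair. By naturality of the unit, the map $R\Gamma(Y,\ZZ/p^m)\to\mathsf R^\natural_r(Y)\Lotimes\ZZ/p^m$ factors through the pullback
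\[
R\Gamma(Y,\ZZ/p^m)\to R\Gamma((Y_{\ol K})_{\mathrm h},\mathcal E)=R\Gamma(Y_{\ol K},\ZZ/p^m).
\]
Restricting from $\ol V$ to $V$ shows that this pullback is restriction to the geometric generic fiber. The limit over $m$ gives the claim.

All of these constructions are functorial in $Y$ on the level of complexes, and compatible as $r$ varies. They therefore apply to the pair $(Y,Y')$, by taking homotopy fibers. Write $\mathsf V=H^j_c(U_{\ol K},\QQ_p)$.

Suppose that $\epsilon(v)$ is torsion. The case $r=1$ of the claim shows that $\spe(v)$ vanishes in $\mathsf V\otimes B^+_\dR/F^1$. This module contains $\mathsf V\otimes W$, so $\spe(v)=0$.

Conversely, suppose that $\spe(v)=0$. The $\epsilon_r$ send $v$ to a class $w$ in the relative version of the source of \eqref{dRmap}. By the claim, $\rho(w)\in\mathsf V\otimes B^+_\dR$ vanishes modulo $F^r$ for every $r$, so $\rho(w)=0$. Both $\rho$ and \eqref{dRmap} are injective on cohomology, so $w=0$. Its projection to $r=1$ is the image of $\epsilon(v)$ in $H^j(Y,\cN)[1/p]$.
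\end{proof}

\section{Solutions of local cohomology modules}\label{Solutions}

In this section $I$ is an ideal of $A$ and $X=\Spec A/I$. For $h\in A$, let $X_h=\Spec(A/I)_h$. We abbreviate $Q^q=Q^q_I(A)$ and $P^q=P^q_I(A)$; these are $D$-modules.

\begin{Def}
For a $p$-power torsion $D$-module $M$, let $\Sol(M)\subseteq M^\vee$ consist of the functionals that vanish on $\partial^{[\alpha]}M$ for all $\alpha\ne0$.
\end{Def}

Let $\varphi$ be the $\sigma$-linear endomorphism of $A$ with $\varphi(x_s)=x_s^p$. The ring $A$ is free over $\varphi^e(A)$ on the monomials with exponents less than $p^e$. Let $\tr_e\colon A\to\varphi^e(A)$ extract the coefficient of $(x_1\cdots x_n)^{p^e-1}$, and put $\mathsf C=\varphi^{-1}\circ\tr_1$. If $A$ is identified with $A\,dx_1\wedge\dots\wedge dx_n$, then $\mathsf C$ is the Grothendieck trace of $\varphi$.

Modulo $p^m$, inverting $g$ is the same as inverting $\varphi(g)$. So $\mathsf C$ acts on every localization $(A/p^m)_g$, and hence on $M=H^q_I(A/p^m)_h$. Define $\Phi\colon M^\vee\to M^\vee$ by $\Phi(\ell)=\sigma\circ\ell\circ\mathsf C$. The next lemma is a form of Frobenius descent; compare \cite{ABL}.

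\begin{Lemma}\label{exact}
The functor $\Sol$ is exact. If $M=H^q_I(A/p^m)_h$, then $\Sol(M)=\bigcap_e\Phi^e(M^\vee)$.
\end{Lemma}

\begin{proof}
Let $\delta\mapsto\delta^t$ be the anti-automorphism of $D$ that fixes $A$ and sends $\partial^{[\alpha]}$ to $(-1)^{|\alpha|}\partial^{[\alpha]}$. Let $\omega$ be $A$ with the right action $g\cdot\delta=\delta^t(g)$. Then $\Sol(M)=(\omega\otimes_DM)^\vee$.

Put $B=A/p^m$, $B_e=\varphi^e(B)$, and $D_e=\End_{B_e}(B)$. Modulo $p^m$, each $\partial^{[\alpha]}$ commutes with the $x_s^{p^e}$ for $e\gg0$. Also, the kernel of $B\otimes_{B_e}B\to B$ is nilpotent. Therefore $D/p^mD=\bigcup_eD_e$.

On Laurent polynomials, let $\Res$ be the coefficient of $(x_1\cdots x_n)^{-1}$. It satisfies $\Res(g\,\delta(g'))=\Res(\delta^t(g)\,g')$, and the coefficients of $\tr_e(g)$ are residues of the elements $gx^{-p^e\beta}$. It follows that $g\mapsto\tr_e(g\,\cdot)$ is an isomorphism of right $D_e$-modules
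\[
\omega/p^m\omega\cong\Hom_{B_e}(B,B_e).
\]
As $B$ is finite free over $B_e$, this module is projective over $D_e$. So $\omega/p^m\omega$ is flat over $D/p^mD$, and a colimit over $m$ gives exactness.

For a localization $B[1/g]=B\otimes_{B_e}B_e[1/\varphi^e(g)]$, the same isomorphism identifies the surjection $B[1/g]\to(\omega/p^m\omega)\otimes_{D_e}B[1/g]$ with $\mathsf C^e$. By projectivity, this passes to the cohomology $M$ of a \v Cech complex. Thus $\ell\in\Sol(M)$ if and only if $\ell$ factors through $\mathsf C^e$ for every $e$.
\end{proof}

\begin{Lemma}\label{detect}
\begin{enumerate}
\item[(a)] For each closed point $y$ of $\Spec\ol A$, we have $\dim_k\Sol(E_y)=1$.
\item[(b)] Let $M$ be a nonzero $D$-module killed by $p$. After base change to a larger algebraically closed field $k$, there is an $h$ with $\Sol(M_h)\neq0$. If $M$ is also an $F$-finite $F$-module, then no base change is needed.
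\end{enumerate}
\end{Lemma}

\begin{proof}
Take coordinates centered at $y$. The elements $\partial^{[\alpha]}(x_1\cdots x_n)^{-1}$ form a basis of $E_y$, so $\Sol(E_y)$ is spanned by $\Res$. This proves (a).

Suppose that $\Sol(M_h)=0$ for all $h$. Applying $\Sol$ to a \v Cech complex gives $\Sol(H^i_y(M))=0$ for all $i$ and all closed points $y$. By (a), $R\Gamma_y(M)=0$, so $k(y)\Lotimes_{\ol A}M=0$. Hence it suffices to find $y$ with $k(y)\Lotimes_{\ol A}M\neq0$.

If $\fq$ is an associated prime of $M$, then $\kappa(\fq)\Lotimes_{\ol A} M\neq0$. Replace $k$ by an algebraic closure of $\kappa(\fq)$, and let $y$ be the tautological point.

If $M$ is $F$-finite, write $M=\bigcup_eF^{e*}M_0$ with $M_0\subseteq F^*M_0$ finitely generated. Let $\fq$ be a minimal prime of $M_0$, of height $c$. Choose a closed point $y\in V(\fq)$ at which $F^*M_0/M_0$ has projective dimension at most $c$. Then $\Tor_c(k(y),M_0)$ is nonzero and injects into every $\Tor_c(k(y),F^{e*}M_0)$.
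\end{proof}

Let $\PP=\PP^n_W$, with canonical sheaf $\omega_\PP$, and extend $I$ to an ideal sheaf $\cI$ on $\PP$. Let $\cI_h\supseteq\cI$ be the radical ideal of the closed set $V(\cI)\smallsetminus X_h$. For $t\ge m\geq1$, put
\[
\cN_t=\cI_h^t/\cI^t,\qquad \cN_{m,t}=\frac{(\cI_h,p)^t+(p^m)}{(\cI,p)^t+(p^m)}.
\]
Each of these is the ideal of a closed subscheme in a proper $W$-scheme, and the special fiber of the complement is a thickening of $((X_h)_k)_{\mathrm{red}}$. Comparing local cohomology with supports in $V(\cI)$ and in $V(\cI_h)$, and using excision, gives
\[
H^q_I(A)_h=\varinjlim\nolimits_t\Ext^q_\PP(\cN_t,\omega_\PP).
\]
The same holds over $W/p^m$, with $\cN_{m,t}$ in place of $\cN_t$.

For the rest of this section, let $q+j=n$. Grothendieck duality \cite{Ha} provides pairings
\[
\langle\ ,\ \rangle\colon\Ext^q_\PP(\cN_t,\omega_\PP)\times H^j(\PP,\cN_t)\to W,
\]
which are perfect after inverting $p$, and isomorphisms
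\begin{equation}\label{duality}
\bigl(H^q_I(A/p^m)_h\bigr)^\vee\cong\varprojlim\nolimits_tH^j(\PP,\cN_{m,t}).
\end{equation}
These are compatible with reduction modulo $p^m$. Here one uses that, by the Artin--Rees lemma, $\{\cN_t\Lotimes_W W/p^m\}_t$ and $\{\cN_{m,t}\}_t$ are isomorphic pro-objects. Replacing $h$ by a multiple shrinks these sheaves, and the inclusions are dual to localization.

\begin{Prop}\label{solLC}
The unit maps and \eqref{duality} give isomorphisms, natural in $h$ and $m$,
\[
H^j_c((X_h)_k,\ZZ/p^m)\otimes W\cong\Sol\bigl(H^q_I(A/p^m)_h\bigr),
\]
under which $\Phi$ corresponds to $1\otimes\sigma$.

Let $G$ be the \v Cech complex of $\ol A$ on generators of $I$. For $m=1$, the isomorphisms above are induced by a quasi-isomorphism
\[
R\Gamma_c((X_h)_k,\FF_p)\otimes k\simeq\Sol(G_h)[-n].
\]
If $h$ ranges over the products $f_\tau$ of finitely many elements, this is an isomorphism in the derived category of diagrams indexed by $\tau$.
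\end{Prop}

\begin{proof}
The map $\varphi$ extends to a finite flat endomorphism of $\PP$ that lifts Frobenius. It preserves $(\cI,p)$ and $(\cI_h,p)$, so it acts on $\cN_{m,t}$, also as an \'etale sheaf. By transitivity of traces, \eqref{duality} carries $\Phi$ to this action.

Filter $\cO_\PP/((\cI,p)^t,p^m)$ by powers of $p$. Each of the $m$ graded pieces is a quotient of $\cO_{\PP_k}$ on which $\varphi$ acts as Frobenius. Each has support $V(\cI,p)$. Indeed, at a point $y$ of this set, $p^s\notin\fm_y^{s+1}$, whereas $(\cI,p)^t+(p^{s+1})\subseteq\fm_y^{s+1}$ for $s<m\le t$. By Artin--Schreier theory, $\varphi-1$ is surjective on this \'etale sheaf, and its kernel is the constant sheaf $\ZZ/p^m$ on $V(\cI,p)$. The same holds for $\cI_h$. We obtain an exact sequence
\[
0\to u_!\ZZ/p^m\to\cN_{m,t}\xrightarrow{\varphi-1}\cN_{m,t}\to0,
\]
where $u$ is the inclusion of $(X_h)_k$ in $V(\cI,p)$.

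The $W$-module $H_t=H^j(\PP,\cN_{m,t})$ has finite length, and $k$ is algebraically closed. So $\varphi-1$ is surjective on $H_t$, and $H_t$ is the direct sum of $H_t^{\varphi=1}\otimes W$ and a submodule on which $\varphi$ is nilpotent. By the exact sequence, $H_t^{\varphi=1}=H^j_c((X_h)_k,\ZZ/p^m)$ for every $t$. The first assertion now follows from Lemma \ref{exact}.

For the second, consider the $k$-linear maps
\[
\Sol(G_h)[-n]\subseteq G_h^\vee[-n]\simeq R\varprojlim\nolimits_tR\Gamma(\PP,\cN_{1,t})\longrightarrow\varinjlim\nolimits_\varphi R\Gamma(\PP,\cN_{1,1})
\]
and
\[
R\Gamma_c((X_h)_k,\FF_p)\otimes k\longrightarrow\varinjlim\nolimits_\varphi R\Gamma(\PP,\cN_{1,1}).
\]
The colimit discards the nilpotent summands, so both maps to it are quasi-isomorphisms. On cohomology they induce the isomorphism already constructed. They come from maps of sheaves and from the trace on $\PP$, so they are defined for the whole diagram at once.
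\end{proof}

Let $N^q=H^q_I(A[1/p]/A)=\varinjlim_mH^q_I(A/p^m)$. Taking the limit in Proposition \ref{solLC} gives
\[
H^j_c((X_h)_k,\ZZ_p)\otimes W\cong\Sol(N^q_h),\qquad v\mapsto\ell_v.
\]
Let $P_1^q\subseteq P^q$ be the $D$-submodule of $N^q$ generated by the image of $\Ext^q_A(A/I,A)[1/p]$.

\begin{Prop}\label{solQ}
Under these identifications,
\begin{enumerate}
\item[(a)] $\Sol\bigl((N^q/P^q)_h\bigr)=\Sol\bigl((N^q/P_1^q)_h\bigr)=L^j(X_h)\otimes W$, and
\item[(b)] $\Sol\bigl((H^q_I(\ol A)/Q^q)_h\bigr)=\Lambda^j(X_h)\otimes k$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\epsilon^{(t)}$ be the map of Section \ref{Hodge} for $Y=V(\cI^t)$ and $\cN=\cN_t$. For $\eta\in\Ext^q_\PP(\cN_t,\omega_\PP)$, compatibility of duality with reduction modulo $p^m$ gives
\[
\ell_v(\eta/p^m)=p^{-m}\langle\eta,\epsilon^{(t)}(v)\rangle\in K/W.
\]
So $\ell_v$ kills the image of $\Ext^q_\PP(\cN_t,\omega_\PP)[1/p]$ if and only if $\epsilon^{(t)}(v)$ is torsion. By Proposition \ref{key}, this happens if and only if $v\in L^j(X_h)\otimes W$, a condition that does not depend on $t$. The union of these images is $P^q_h$. The image for $t=1$ lies in $(P^q_1)_h$, because $\cN_1$ restricts to $(A/I)_h$ on $\Spec A_h$. This proves (a).

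The connecting map embeds $N^q/P^q$ in $H^{q+1}_I(A)$. The composite $H^q_I(\ol A)\to N^q\to H^{q+1}_I(A)$ is the connecting map for $0\to A\xrightarrow{p}A\to\ol A\to0$, so its kernel is $Q^q$. Hence $H^q_I(\ol A)/Q^q$ embeds in $N^q/P^q$. By exactness, the left side of (b) is the image of $\Sol((N^q/P^q)_h)$ in $\Sol(H^q_I(\ol A)_h)$. By (a), it is the reduction of $L^j(X_h)\otimes W$.
\end{proof}

\section{The Lyubeznik numbers of a scheme of finite type}\label{Formula}

\begin{Teo}\label{formula}
Let $X$, $x$, and $f_1,\dots,f_r$ be as in the introduction. Then
\[
\lt_{i,j}(\cO_{X,x})=\dim_{\FF_p}H_i\bigl(\KK^j_\bullet\Lotimes_{\ZZ_p}\FF_p\bigr).
\]
If $X$ is a $k$-scheme, then $\lambda_{i,j}(\cO_{X,x})$ is the dimension of the $i$-th homology of the complex with terms $\bigoplus_{|\tau|=s}H^j_c(X_\tau,\FF_p)$.
\end{Teo}

The second statement is a restatement of the known description in characteristic $p$; we include it for comparison.

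\begin{proof}
Write $X=\Spec A/I$, and lift the $f_s$ to $A$. Let $\cM$ be a bounded complex of $D$-modules killed by $p$, with cohomology supported on $X_k$. Then $R\Gamma_x(\cM)$ is the total complex of the \v Cech diagram $\tau\mapsto\cM_{f_\tau}$. Its cohomology modules are direct sums of copies of $E_x$, and hence injective, so
\[
\Ext^i_{\ol A}(k(x),\cM)=\Hom_{\ol A}(k(x),H^i_x(\cM)).
\]
Lemmas \ref{exact} and \ref{detect}(a) therefore give
\begin{equation}\label{bass}
\dim_k\Ext^i_{\ol A}(k(x),\cM)=\dim_kH_i\bigl(\operatorname{Tot}_\tau\Sol(\cM_{f_\tau})\bigr),
\end{equation}
provided that the right side is finite, as it will be below. Taking $\cM=H^{n-j}_I(\ol A)$ and using Proposition \ref{solLC} proves the second statement.

For the first, put $q=n+1-j$. Let $G$ be the \v Cech complex of $\ol A$ on generators of $I$, marked by the modules $Q^\bullet$. Let
\[
\cM=\bigl[G^{q-1}/Z^{q-1}\to Z^q\bigr]
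\]
be $G\langle q\rangle$, placed in cohomological degrees $0$ and $1$. By Lemma \ref{marked}(b),
\[
\cM\simeq H^q_I(A)\Lotimes_A\ol A\,[-1]\simeq R\Hom_A(\ol A,H^q_I(A)).
\]
The local ring of $A$ at $x$ has dimension $n+1$. By adjunction,
\[
\lt_{i,j}(\cO_{X,x})=\dim_k\Ext^i_A(k(x),H^q_I(A))=\dim_k\Ext^i_{\ol A}(k(x),\cM).
\]

It remains to identify the diagram $\Sol(\cM_{f_\tau})$. Let $\mathcal S_\tau=\Sol(G_{f_\tau})[-n]$, so that $\mathcal S^b_\tau=\Sol(G^{n-b}_{f_\tau})$. Mark $\mathcal S_\tau$ by the subspaces $\Lambda^b(X_\tau)\otimes k$, and let $\mathcal Z^b_\tau$ be the corresponding spaces of cocycles. An element of $\mathcal S^b_\tau$ vanishes on $Z^{n-b}_{f_\tau}$ exactly when it is a cocycle whose class vanishes on $Q^{n-b}_{f_\tau}$. By Proposition \ref{solQ}(b), this means that it lies in $\mathcal Z^b_\tau$. Since $\Sol$ is exact,
\[
\Sol(\cM_{f_\tau})=\bigl[\mathcal S^{j-1}_\tau/\mathcal Z^{j-1}_\tau\to\mathcal Z^j_\tau\bigr]=\mathcal S_\tau\langle j\rangle.
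\]

Represent $\tau\mapsto\mathcal C(X_\tau)$ by a diagram of complexes of torsion-free $\ZZ_p$-modules. By Proposition \ref{solLC}, the diagram $\mathcal S_\tau$ is quasi-isomorphic to $(\mathcal C(X_\tau)/p)\otimes k$. Its marking corresponds to the one spanned by the images of the groups $\HH^b(X_\tau)$. The two parts of Lemma \ref{marked} now give a quasi-isomorphism of diagrams
\[
\Sol(\cM_{f_\tau})\simeq\bigl(\HH^j(X_\tau)\Lotimes_{\ZZ_p}\FF_p\bigr)\otimes k.
\]
The homology on the right is finite-dimensional, because the groups $H^b_c((X_\tau)_k,\FF_p)$ are finite. Take total complexes and apply \eqref{bass}.
\end{proof}

\section{The Frobenius structure and a vanishing theorem}\label{Frobenius}

We begin with polynomial rings, keeping the notation of Section \ref{Solutions}.

\begin{Prop}\label{poly}
For every ideal $I$ of $A$, the module $Q^q$ is an $F$-submodule of $H^q_I(\ol A)$, and $P^q=P^q_1$.
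\end{Prop}

\begin{proof}
All the modules involved commute with enlarging $k$, so we may use Lemma \ref{detect}(b).

Let $Q^+=\ol A\cdot F(Q^q)$. This is a $D$-submodule, since $\partial^{[p\alpha]}F(\eta)=F(\partial^{[\alpha]}\eta)$ and $\partial^{[\beta]}F(\eta)=0$ for $\beta\notin p\ZZ^n$. From $\mathsf C(gF(\eta))=\mathsf C(g)\eta$ we get $\mathsf C(Q^+_h)=Q^q_h$. So an element $\ell\in\Sol(H^q_I(\ol A)_h)$ kills $Q^q_h$ if and only if $\Phi(\ell)$ kills $Q^+_h$.

By Proposition \ref{solQ}(b), the annihilator of $Q^q_h$ is $\Lambda^{n-q}(X_h)\otimes k$. This subspace is defined over $\FF_p$, so the bijection $\Phi=1\otimes\sigma$ carries it onto itself. Thus $Q^q_h$ and $Q^+_h$ have the same annihilator. By exactness, $\Sol$ vanishes on $((Q^q+Q^+)/Q^q)_h$ and on $((Q^q+Q^+)/Q^+)_h$ for all $h$. Hence $Q^q=Q^+$.

Likewise, Proposition \ref{solQ}(a) shows that $\Sol((P^q/P_1^q)_h)=0$ for all $h$. By exactness, the same holds for the submodule $(P^q/P^q_1)[p]$, which is therefore zero. So $P^q=P^q_1$.
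\end{proof}

This gives a geometric meaning to $p$-torsion in local cohomology.

\begin{Cor}\label{torsion}
The module $H^{n+1-j}_I(A)$ has no $p$-torsion if and only if
\[
\spe\colon H^j_c((X_h)_k,\ZZ_p)\to H^j_c((X_h)_{\ol K},\QQ_p)
\]
is injective for every $h\in A$. It is $p$-divisible if and only if every $\HH^j(X_h)$ is torsion-free.
\end{Cor}

\begin{proof}
Let $M=H^{n+1-j}_I(A)$. By \eqref{kercoker} and Proposition \ref{poly}, $M[p]$ and $\ol M$ are $F$-finite. Proposition \ref{solQ}(b) gives
\begin{align*}
\Sol(M[p]_h)&=\Lambda^j(X_h)\otimes k\cong(\HH^j(X_h)/p)\otimes k,\\
\Sol(\ol M_h)&=\bigl(H^{j-1}_c((X_h)_k,\FF_p)/\Lambda^{j-1}(X_h)\bigr)\otimes k\cong\HH^j(X_h)[p]\otimes k.
\end{align*}
The group $\HH^j(X_h)$ is an extension of the finitely generated module $L^j(X_h)$ by a divisible one. So $\HH^j(X_h)/p=0$ if and only if $L^j(X_h)=0$. Now apply Lemma \ref{detect}(b).
\end{proof}

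\begin{Cor}\label{smooth}
Let $T$ be the local ring of a smooth $W$-scheme at a closed point of its special fiber, and let $J\subseteq T$ be an ideal. Then $Q^q_J(T)$ is an $F$-submodule of $H^q_J(\ol T)$. If $\Ext^q_T(T/J,T)[1/p]=0$, then $P^q_J(T)=0$.
\end{Cor}

\begin{proof}
Write $T$ as a quotient of a localization $A_\fm$ of a polynomial ring, and let $I$ be the preimage of $J$. Then $\widehat{A_\fm}\cong\widehat T[[y_1,\dots,y_c]]$, and $I$ extends to $(J,y)$. After completion, $H^{q+c}_I(\ol A)$, $Q^{q+c}$, and $P^{q+c}$ are obtained from the corresponding modules for $(T,J,q)$ by the faithfully exact functor $-\otimes_WH^c_{(y)}(W[y])$. This is compatible with Frobenius modulo $p$. Finally, $\Ext^{q+c}_A(A/I,A)_\fm\cong\Ext^q_T(T/J,T)$, so the hypothesis of the last statement gives $(P_1^{q+c})_\fm=0$. Both statements now follow from Proposition \ref{poly}.
\end{proof}

Let $S$ be an unramified regular local ring of mixed characteristic. By Cohen's theorems, it has a flat local extension $W[[z_1,\dots,z_d]]$ whose maximal ideal is generated by that of $S$, where $k$ is an algebraic closure of the residue field. This extension preserves the Bass numbers at the maximal ideal, and the hypotheses and conclusions of Theorems \ref{C} and \ref{D}. From now on we may therefore assume that $S=W[[z_1,\dots,z_d]]$.

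The map $W\to S$ is regular. By Popescu's theorem \cite{Po} and localization, $S=\varinjlim S_\mu$, where the $S_\mu$ are rings as in Corollary \ref{smooth} and all maps are local. We use Serre's intersection inequality in the following form \cite{Ho}: if $B\to B'$ is a map of Noetherian rings with $B$ regular, and $\fq$ is a prime of $B$, then every minimal prime of $\fq B'$ has height at most that of $\fq$.

\begin{Lemma}\label{descent}
Let $B=\varinjlim B_\mu$ be a filtered colimit of regular local rings along local maps, with $B$ regular. Call a finitely generated $B_\mu$-module $M_\mu$ a \emph{model} of a $B$-module $M$ if $M_\mu\Lotimes_{B_\mu}B\simeq M$.
\begin{enumerate}
\item[(a)] Every finitely generated $B$-module has a model. If $M_\mu$ is a model and $\nu\ge\mu$, then $M_\mu\Lotimes B_\nu$ is a module, and so is again a model.
\item[(b)] If a map of models becomes injective over $B$, then it is injective, and its cokernel is a model.
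\item[(c)] If $C$ is a perfect complex over $B_\mu$, then $H^q(C\Lotimes B_\nu)$ is a model of $H^q(C\Lotimes B)$ for all $q$ and all large $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that a perfect complex $C$ over $B_\mu$ is a module if $C\Lotimes B$ is. Represent $C$ by a minimal free complex. Its base change is then a minimal free resolution. By the Buchsbaum--Eisenbud criterion \cite[Theorem 1.4.13]{BH}, acyclicity is equivalent to lower bounds on the heights of certain ideals of minors. These bounds hold over $B$, hence over $B_\mu$ by Serre's inequality.

Perfect complexes over $B$, and maps between them, descend to some $B_\mu$. So (a) follows by descending a free resolution. For (b), apply the first paragraph to the cone. For (c), choose models of the cohomology modules of $C\Lotimes B$, and descend the triangles that assemble $C\Lotimes B$ from them. The resulting complex has these models as its cohomology, and it is isomorphic to $C\Lotimes B_\nu$ for large $\nu$.
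\end{proof}

\begin{Teo}\label{frob}
Let $I$ be an ideal of an unramified regular local ring $S$ of mixed characteristic. Then $Q^q_I(S)$ is an $F$-submodule of $H^q_I(\ol S)$. Hence $H^q_I(S)/pH^q_I(S)$ and $H^q_I(S)[p]$ are $F$-finite $F$-modules.
\end{Teo}

\begin{proof}
Lift generators of $I$ to some $S_\mu$, and let $J$ be the ideal that they generate. Then $Q^q_I(S)=\varinjlim_\nu Q^q_J(S_\nu)$. The equality $\ol{S_\nu}\cdot F(Q^q_J(S_\nu))=Q^q_J(S_\nu)$ of Corollary \ref{smooth} passes to the colimit. The last statement follows from \eqref{kercoker}.
\end{proof}

\begin{Teo}\label{vanishing}
Let $I$ be an ideal of an unramified regular local ring $S$ of mixed characteristic.
\begin{enumerate}
\item[(a)] If $\Ext^q_S(S/I,S)[1/p]=0$, then $H^q_I(S)$ modulo its $p$-power torsion is a $\QQ$-vector space.
\item[(b)] If $\Ext^q_S(S/I,S)=0$, then $H^q_I(S)$ is a $\QQ$-vector space.
\end{enumerate}
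In particular, if $(R,\fm)$ is a local ring of residue characteristic $p$ with $H^j_\fm(R)=0$, then $\lt_{i,j}(R)=0$ for all $i$.
\end{Teo}

\begin{proof}
Assume $I\ne S$. Choose a model of $S/I$. It is cyclic, by Nakayama's lemma, so we may write it as $S_\mu/J$ with $JS=I$. Apply Lemma \ref{descent}(c) to $R\Hom(S_\mu/J,S_\mu)$. For large $\nu$, the modules $\Ext^q_{S_\nu}(S_\nu/JS_\nu,S_\nu)$ are base changes of a single model of $\Ext^q_S(S/I,S)$. Under the hypothesis of (a), they are therefore killed by a power of $p$ for large $\nu$. Corollary \ref{smooth} gives $P^q_I(S)=\varinjlim_\nu P^q_J(S_\nu)=0$, which is (a).

For (b), it remains to show that $H^q_I(S)[p]=0$; here we follow \cite[Lemma 1]{Ma}. The map $\Ext^{q-1}_S(S/I,S)\to\Ext^{q-1}_S(S/I,\ol S)$ is surjective, and the map
\[
\Ext^{q-1}_{\ol S}(\ol S/I\ol S,\ol S)\to H^{q-1}_I(\ol S)
\]
factors through its target. So the $F$-submodule $Q^{q-1}_I(S)$ contains a set of $F$-module generators of $H^{q-1}_I(\ol S)$, and the two are equal. Now use \eqref{kercoker}.

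The final statement follows from (b) and local duality.
\end{proof}

\section{The Lyubeznik numbers of an arbitrary local ring}\label{General}

The maps $S_\mu\to S$ need not be flat, so an $F$-submodule over $\ol{S_\mu}$ could vanish over $\ol S$. The following lemma rules this out.

\begin{Lemma}\label{survive}
Let $B\to B'$ be a local map of regular local rings of characteristic $p$. Let $\beta\colon M\to F^*M$ be an injective map of finitely generated $B$-modules, and put $H=\bigcup_eF^{e*}M$. Suppose that $M$ and $\operatorname{Coker}\beta$ have vanishing higher Tor with $B'$. If an $F$-submodule $H_0\subseteq H$ maps to zero in $H\otimes_BB'$, then $H_0=0$.
\end{Lemma}

\begin{proof}
Let $M_0=H_0\cap M$. Flatness of Frobenius gives $F^{e*}M_0=H_0\cap F^{e*}M$. So $\beta(M_0)\subseteq F^*M_0$, and it suffices to show that $M_0=0$. The Tor hypothesis implies that $M\otimes B'$ injects into $H\otimes B'$, so $M_0$ maps to zero in $M\otimes B'$. Since $M\Lotimes B'$ is a module, the map
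\begin{equation}\label{zero}
M_0\Lotimes_BB'\to M\Lotimes_BB'
\end{equation}
is zero in the derived category.

Suppose that $M_0\neq0$, and let $\fq$ be a minimal prime of $M_0$, of height $c$. Let $\fP$ be a minimal prime of $\fq B'$, and let $\fp\supseteq\fq$ be its contraction. By Serre's inequality, $\fP$ has height at most $c$. Replace $B\to B'$ by $B_\fp\to B'_\fP$. The projective dimension of $\operatorname{Coker}\beta$ equals that of its base change, so it is now at most $c$. Therefore
\[
\beta^*\colon F^*\Ext^c_B(M,B)=\Ext^c_B(F^*M,B)\to\Ext^c_B(M,B)
\]
is surjective.

Let $Y$ be the image of $\Ext^c_B(M,B)\to\Ext^c_B(M_0,B)$. As $B_\fq$ has global dimension $c$, we have $Y_\fq=\Ext^c_B(M_0,B)_\fq\neq0$. The rule $\Theta(y)=\beta^*(1\otimes y)$ defines compatible $p$-linear operators on both Ext modules. By the surjectivity above, $Y=B\cdot\Theta^e(Y)$ for every $e$.

By \eqref{zero}, the map $\Ext^c_B(M,\kappa)\to\Ext^c_B(M_0,\kappa)$ is zero for $\kappa=\kappa(\fP)$, and hence for $\kappa=\kappa(\fp)$. Let $V_\bullet$ be a minimal free resolution of $M_0$. It follows that every element of $Y$ is represented by a cocycle in $\fp V_c^*$. The operator $\Theta$ is induced by a $p$-linear endomorphism of the complex $V_\bullet^*$. So every element of $Y$ is represented by a cocycle in $\fp^{[p^e]}V_c^*$, for every $e$. The Artin--Rees lemma and Krull's intersection theorem give $Y=0$, a contradiction.
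\end{proof}

\begin{Teo}\label{model}
Let $R$ be a Noetherian local ring of residue characteristic $p$. There are an algebraically closed field $k$, an affine $W(k)$-scheme $X$ of finite type, a closed point $x\in X_k$, and an integer $e\geq0$ such that
\[
\lt_{i,j}(R)=\lt_{i+e,j+e}(\cO_{X,x})\qquad\text{for all }i,j.
\]
\end{Teo}

\begin{proof}
As in Section \ref{Frobenius}, we may assume that $R=S/I$ with $S=W[[z_1,\dots,z_d]]=\varinjlim S_\mu$. Lift generators $g_1,\dots,g_s$ of $I$ to $T=S_\mu$, and let $J$ be the ideal that they generate. We will enlarge $\mu$ finitely many times. First arrange that the maximal ideal of $T$ generates that of $S$, so that $e=\dim T-\dim S\geq0$.

Fix $q$. Put $H=H^q_I(\ol S)$ and $Q=Q^q_I(S)$, and define $H_T$ and $Q_T$ similarly. We claim that, for large $\mu$, the natural maps
\begin{equation}\label{basechange}
Q_T\Lotimes_{\ol T}\ol S\to Q\qquad\text{and}\qquad(H_T/Q_T)\Lotimes_{\ol T}\ol S\to H/Q
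\end{equation}
are quasi-isomorphisms.

Let $E=H^q(g;\ol S)$ be the Koszul cohomology, with its map $\beta\colon E\to F^*E$, so that $H=\varinjlim_bF^{b*}E$. Let $E'\subseteq E$ be the preimage of $Q$. By Theorem \ref{frob} and flatness of Frobenius, $F^*E'$ is the preimage of $Q$ in $F^*E$. Hence $Q=\varinjlim_bF^{b*}E'$, and $\beta$ induces an injection $E/E'\to F^*(E/E')$.

Apply Lemma \ref{descent} to $\ol S=\varinjlim\ol{S_\mu}$, noting that $F^*$ preserves models. For large $\mu$ we have the following:
\begin{itemize}
\item $E_T=H^q(g;\ol T)$ is a model of $E$;
\item $E'$ has a model $E'_T\subseteq E_T$ with $\beta(E'_T)\subseteq F^*E'_T$;
\item $M=E_T/E'_T$ is a model, and $\beta\colon M\to F^*M$ is injective with cokernel a model.
\end{itemize}
Let $Q'_T=\varinjlim_bF^{b*}E'_T\subseteq H_T$. Then \eqref{basechange} holds with $Q'_T$ in place of $Q_T$.

Since $Q$ is the colimit of the modules $Q_T$, we may also assume that the finitely generated module $E'_T$ maps into $Q_T$. By Corollary \ref{smooth}, $Q_T$ is an $F$-submodule, so $Q'_T\subseteq Q_T$. Now $Q_T/Q'_T$ is an $F$-submodule of $H_T/Q'_T=\bigcup_bF^{b*}M$, and it maps to zero in $H/Q$. By Lemma \ref{survive}, $Q_T=Q'_T$. This proves the claim.

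Choose $\mu$ so that the claim holds for all $q$; only $0\le q\le s$ matter. By \eqref{kercoker}, the homology modules of $H^q_J(T)\Lotimes_T\ol T$ are $Q^q_J(T)$ and $H^{q-1}_J(\ol T)/Q^{q-1}_J(T)$, and similarly over $S$. Therefore
\[
H^q_J(T)\Lotimes_T\ol S\longrightarrow H^q_I(S)\Lotimes_S\ol S
\]
is a quasi-isomorphism. Tensoring with $k$ over $\ol S$ gives $\Tor^T_b(k,H^q_J(T))\cong\Tor^S_b(k,H^q_I(S))$ for all $b$. Self-duality of the Koszul complexes turns this into
\[
\Ext^{i+e}_T(k,H^q_J(T))\cong\Ext^i_S(k,H^q_I(S)).
\]
For $q=\dim S-j=\dim T-(j+e)$, this says that $\lt_{i+e,j+e}(T/J)=\lt_{i,j}(R)$. Finally, $T/J$ has the form $\cO_{X,x}$.
\end{proof}

\section{Examples}\label{Examples}

\begin{Ex}
Let $X=\Spec k[\Delta]$ for a simplicial complex $\Delta$, let $x$ be the origin, and let the $f_s$ be the variables. If $\tau$ is not a face, then $X_\tau$ is empty. Otherwise, stratify $X_\tau$ by coordinate tori. With $\ZZ_p$ or $\FF_p$ coefficients, a torus over $k$ has compactly supported cohomology of rank one, concentrated in degree equal to its dimension. Hence
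\[
H^j_c(X_\tau)\cong\widetilde H^{j-|\tau|-1}(\operatorname{link}\tau).
\]

Take $p=2$, and let $\Delta$ be the six-vertex triangulation of $\mathbb{RP}^2$. This is the example of \cite{NW}, where it is analyzed using the Bockstein maps of \cite{SW}. With $\ZZ_2$ coefficients, only $j=3$ occurs. The total complex of the diagram $R\Gamma_c(X_\tau,\FF_2)$ computes the cohomology of the point $x$. So $\lt_{3,3}=1$, and all other $\lt_{i,j}$ vanish. With $\FF_2$ coefficients, the group $\widetilde H^1(\mathbb{RP}^2,\FF_2)$ contributes for $j=2$ and $\tau=\emptyset$, so $\lambda_{0,2}=1$.
\end{Ex}

\begin{Ex}
The special fiber does not determine the table, even for flat schemes. In $\Spec W[y_1,y_2,y_3]$, consider the unions of two lines
\[
X=V(y_2,y_3)\cup V(y_1,y_3),\qquad X'=V(y_2,y_3)\cup V(y_1,y_3-p).
\]
Their special fibers have the same support, with $H^1_c=\ZZ_p$. Let $x$ be the origin, and take $f_1=y_1$ and $f_2=y_2$. For $|\tau|=1$, both open sets are copies of $\mathbb G_{m,W}$, for which $\HH^1=0$ and $\HH^2=\QQ_p/\ZZ_p$. For $|\tau|=2$, they are empty.

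The generic fiber of $X'$ consists of two disjoint lines and has $H^1_c=0$. Thus $\HH^1(X')=\ZZ_p$ and $\HH^2(X')=0$. Theorem \ref{formula} gives $\lt_{0,1}=1$ and $\lt_{2,2}=2$ for $X'$. For $X$, specialization is injective in degree one, so $\HH^1(X)=0$ and $\lt_{0,1}=0$.
\end{Ex}

\section{Further Questions}

\begin{Question}
For a complete local ring $R$, Theorem \ref{model} requires the choice of a model. Is there a version of Theorem \ref{formula} stated directly on the \'etale site of $\Spec R$?
\end{Question}

\begin{Question}
Theorems \ref{frob} and \ref{vanishing} are statements of commutative algebra. Can they be proved without $p$-adic Hodge theory?
\end{Question}

\begin{Question}
Given an ideal of $\ZZ[x_1,\dots,x_n]$ and a prime $p$, is there an algorithm that computes the $F$-submodules $Q^q_I$, and with them the numbers $\lt_{i,j}$?
\end{Question}

\begin{thebibliography}{BBLSZ2}

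\bibitem[ABL]{ABL} J. \`Alvarez Montaner, M. Blickle, and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005).

\bibitem[Be]{Be} A. Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. 25 (2012).

\bibitem[BER]{BER} P. Berthelot, H. Esnault, and K. R\"ulling, \emph{Rational points over finite fields for regular models of algebraic varieties of Hodge type $\geq1$}, Ann. of Math. 176 (2012).

\bibitem[Bh1]{Bh1} B. Bhatt, \emph{Annihilating the cohomology of group schemes}, Algebra Number Theory 6 (2012).

\bibitem[Bh2]{Bh2} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BBLSZ1]{BBLSZ1} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh, and W. Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math. 197 (2014).

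\bibitem[BBLSZ2]{BBLSZ2} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh, and W. Zhang, \emph{Applications of perverse sheaves in commutative algebra}, arXiv:2308.03155.

\bibitem[BB]{BB} M. Blickle and R. Bondu, \emph{Local cohomology multiplicities in terms of \'etale cohomology}, Ann. Inst. Fourier 55 (2005).

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[EK]{EK} M. Emerton and M. Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque 293 (2004).

\bibitem[GS]{GS} R. Garc\'ia L\'opez and C. Sabbah, \emph{Topological computation of local cohomology multiplicities}, Collect. Math. 49 (1998).

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HS]{HS} R. Hartshorne and R. Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. 105 (1977).

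\bibitem[HNPW1]{HNPW1} D. J. Hern\'andez, L. N\'u\~nez-Betancourt, F. P\'erez, and E. E. Witt, \emph{Lyubeznik numbers and injective dimension in mixed characteristic}, arXiv:1512.02298.

\bibitem[HNPW2]{HNPW2} D. J. Hern\'andez, L. N\'u\~nez-Betancourt, F. P\'erez, and E. E. Witt, \emph{Cohomological dimension, Lyubeznik numbers, and connectedness properties in mixed characteristic}, arXiv:1609.05846.

\bibitem[Ho]{Ho} M. Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. in Math. 24, Amer. Math. Soc., 1975.

\bibitem[Ly93]{Ly93} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993).

\bibitem[Ly97]{Ly97} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

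\bibitem[Ly00]{Ly00} G. Lyubeznik, \emph{Injective dimension of $D$-modules: a characteristic-free approach}, J. Pure Appl. Algebra 149 (2000).

\bibitem[Ma]{Ma} L. Ma, \emph{Local cohomological dimension and depth in mixed characteristic}, arXiv:2608.08092.

\bibitem[NW]{NW} L. N\'u\~nez-Betancourt and E. E. Witt, \emph{Lyubeznik numbers in mixed characteristic}, Math. Res. Lett. 20 (2013); arXiv:1208.5525.

\bibitem[NWZ]{NWZ} L. N\'u\~nez-Betancourt, E. E. Witt, and W. Zhang, \emph{A survey on the Lyubeznik numbers}, arXiv:1406.7590.

\bibitem[Og]{Og} A. Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973).

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. 42 (1973).

\bibitem[Po]{Po} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).

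\bibitem[SW]{SW} A. K. Singh and U. Walther, \emph{Bockstein homomorphisms in local cohomology}, J. Reine Angew. Math. 655 (2011).

\bibitem[St]{St} A. St\"abler, \emph{On top dimensional Lyubeznik numbers in mixed characteristic}, arXiv:1609.06372.

\bibitem[Wu]{Wu} Y.-T. Wu, \emph{On the $p$-adic local invariant cycle theorem}, arXiv:1511.08323.

\end{thebibliography}

\end{document}
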